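\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}

\title{\textbf{On the number of $t$-ary trees with given size and path length}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, up to a factor $1+o(1)$, the number of $t$-ary trees with $n$ nodes and path length $p$. The result covers every value of $p$ except those within $o(n)$ of the minimum. It implies that the Airy density gives the correct count for $n^{4/3}(\log n)^{1/3}\ll p\ll n^{5/3}$, and fails at both ends of this range. Previously, only formal expansions were available outside the scale $p\asymp n^{3/2}$, for $t=2$ and on separate scales of $p$. In information theory, these numbers count the universal types, or Lempel-Ziv'78 dictionaries, of a given length and a given number of phrases.

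\vspace{4mm}
\noindent\textbf{Key words\ \ }$t$-ary trees; path length; Airy distribution; local large deviations; universal types
\end{abstract}

\section{Introduction}
Size and path length together determine the average cost of reaching a node of a tree~\cite[Sec.~2.3.4.5]{Knuth}. The enumeration of $t$-ary trees by size is classical. Seroussi~\cite{Ser} found the first-order growth of the logarithm of their number by path length. His motivation was the incremental parsing of Ziv and Lempel~\cite{LZ}. The phrases of a fully parsed sequence of length $p$ form a tree of path length $p$, and the sequences that share a tree form a \emph{universal type}~\cite{SerTypes}. The size of that tree governs the compressed length of the sequence, much as the empirical entropy does for a classical type. To count the types of a given complexity, one must therefore prescribe both parameters. This paper solves that problem asymptotically.

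We begin with definitions. Fix $t\ge2$. A \emph{$t$-ary tree} consists of a root with $t$ ordered slots, each of which is empty or holds a $t$-ary tree. We write $n_T$ for the number of nodes of $T$. Its \emph{path length} $p_T$ is the sum of the depths of the nodes, and its \emph{height} $\hgt(T)$ is the largest depth. Let $L_t(n,p)$ be the number of trees with $n_T=n$ and $p_T=p$. The possible values of $p$ run from $p_{\min}=n\log_tn+O(n)$ to $\binom n2$. Logarithms are natural unless a base is shown. Put
\[
\rho=\frac{(t-1)^{t-1}}{t^t},\qquad a=\frac{t-1}{2t},\qquad \gamma=\frac{t+1}{3(t-1)},\qquad
\phi(y)=\Big(\frac{t-1+y}{t}\Big)^t .
\]
It is convenient to work with the normalized numbers
\[
P(n,p)=(t-1)\rho^nL_t(n,p)
\]
and their generating function $G(x,\e)=\sum_{n,p}P(n,p)e^{xn-\e p}$. Removing the root gives
\begin{equation}\label{eq:G}
G(x,\e)=e^x\phi\big(G(x-\e,\e)\big),
\end{equation}
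which, for $t=2$, is a form of Knuth's functional equation~\cite{Knuth}.

The rigorous theory of~(\ref{eq:G}) has centered on the scale $p\asymp n^{3/2}$. There, the path length converges in law to a multiple of the Brownian excursion area~\cite{Takacs,Aldous}, whose density $f$ is the \emph{Airy density}. The tails of $f$ are known~\cite{FJ,Janson,JL}, but they say nothing about $L_t(n,p)$ on other scales. For plane trees, path length is the area under a lattice path, and both a local limit theorem~\cite{DKW} and $q$-series methods~\cite{Prellberg} are available. Those methods do not apply to~(\ref{eq:G}).

Our formulas involve two pairs of functions. The first pair is
\[
X(u)=u-(t-1)\log\frac{t-e^{-u}}{t-1},\qquad \Phi(u)=\int_0^1X(uv)\,dv .
\]
The second pair is
\begin{equation}\label{eq:Psi}
\Psi(\zeta)=\lim_{j\to\infty}\phi^{\circ j}\Big(1+\frac1{a(j-\gamma\log j-\zeta)}\Big),\qquad
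\Xi(\lambda)=\frac1{2\pi i}\int(\Psi(\zeta)-1)e^{-\lambda\zeta}\,d\zeta .
\end{equation}
Here $\phi^{\circ j}$ is the $j$th iterate, and the contour consists of two rays from $0$ at small angles on either side of the positive axis, traversed upward. We shall see that $\Xi(\lambda)>0$ for $\lambda>0$ and that $\Xi(0+)=1/a$. Finally, let $-\omega=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and set
\[
\gamma_1=-\lim_{\nu\downarrow0}\Big(\log\nu+\frac1{\Ai'(-\omega)^2}\int_{\nu-\omega}^\infty\frac{\Ai'(z)^3}{\Ai(z)}\,dz\Big),\qquad
\gamma_0=\gamma\gamma_1+\frac1{2a}+\frac\gamma3\log a .
\]
Our main result is the following.

\begin{theorem}\label{th:main}
Fix $\eta>0$, and let $n\to\infty$ with $p=p(n)$.
\begin{description}
\item{(a)} Suppose $p/n^{3/2}\to\infty$ and $\binom n2-p\to\infty$. Let $u>0$ solve $\Phi'(u)=(p+n/2)/n^2$. Then
\[
P(n,p)\sim\frac1{\pi n^2}\sqrt{\frac{uX'(u)^3}{\Phi''(u)}}\;\exp\big(n(\Phi(u)-u\Phi'(u))\big).
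\]
\item{(b)} Uniformly in $p$, we have $P(n,p)=A(n,p)+o(n^{-3})$, where
\[
A(n,p)=\frac1{\sqrt{8\pi}\,n^3}\,f\Big(\frac{p\sqrt{a/2}}{n^{3/2}}\Big).
\]
\item{(c)} Suppose $p\ge\eta n^{4/3}$ and $p/n^{3/2}\to0$. Let $\e=\frac{8\omega^3}{27a}(n/p)^3$ and $\lambda=n\e$. Then
\[
P(n,p)\sim\sqrt{\frac{3\e^3}{2\pi p}}\;\Xi(\lambda)\,e^{\gamma_0\lambda}\,\e^{\gamma\lambda/3}\,e^{-\e p/2}.
\]
\item{(d)} Suppose $p\ge p_{\min}+\eta n$ and $p/n^{4/3}\to0$. For large $n$, the function $F(x,\e)=\log G(x,\e)-nx+\e p$ has a unique minimum on $\mathbb R\times(0,\infty)$. At that point,
\[
P(n,p)\sim\frac{e^{F}}{2\pi\sqrt{\det F''}} .
\]
If also $p/n-\log_tn\to\infty$, then $\displaystyle\log P(n,p)\sim-\frac{4\omega^3}{27a}\,\frac{n^3}{(p-n\log_tn)^2}$.
\end{description}
\end{theorem}

The case of bounded $j=\binom n2-p$ is elementary. The root has a single child when $n>j+2$, so $L_t(n,p)=t^{n-j-2}L_t\big(j+2,\binom{j+2}2-j\big)$. Thus the only values left open are those with $p-p_{\min}=o(n)$. Comparing (a) and (c) with the tails of $f$ shows where the Airy approximation breaks down.

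\begin{corollary}\label{cor}
If $n^{4/3}(\log n)^{1/3}\ll p\ll n^{5/3}$, then $P(n,p)\sim A(n,p)$. For fixed $y>0$,
\[
\frac{P(n,p)}{A(n,p)}\to
\begin{cases}
\exp\big(-8\gamma\omega^3/(81ay^3)\big),& p\sim y\,n^{4/3}(\log n)^{1/3},\\[2pt]
\exp\big(-27\gamma a^2y^3/2\big),& p\sim y\,n^{5/3}.
\end{cases}
\]
\end{corollary}

The closest earlier work is that of Knessl and Szpankowski~\cite{KS}. Using the nonrigorous WKB method, they derived expansions of $L_2(n,p)$ on several separate scales, including $n^2$, $n^{3/2}$, $n^{4/3}$ and $n\log_2n+O(n)$. These scales, and the general form of the answer on each, are due to them. Theorem~\ref{th:main} is rigorous, holds for every $t$, and covers the ranges between the scales. Its proof does not use their computations. It does use three known ideas: decomposition along a longest branch (cf.~\cite{GK}), Fatou coordinates for a perturbed parabolic map (cf.~\cite{Shi}), and saddle point analysis of iterated polynomials (cf.~\cite{FO84}).

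\section{Proof of the main result}
Throughout, $c$ and $C$ are positive constants that depend only on $t$ and on parameters declared fixed. We write $\phi[g,g']=(\phi(g)-\phi(g'))/(g-g')$. This is the average of the $t$ monomials of degree $t-1$ in $(t-1+g)/t$ and $(t-1+g')/t$. Note that
\[
\phi(1+U)=1+U+aU^2+a^2(1-\gamma)U^3+O(U^4),\qquad 1/a=1+3\gamma .
\]
Let $T$ be the random tree in which each slot is occupied independently with probability $1/t$. Then $P(n,p)=\Pr(n_T=n,\,p_T=p)$. Put $Z_n(\beta)=\sum_pP(n,p)e^{\beta p}$. Since $p_{\min}/n\to\infty$, the function $G$ is analytic on $\mathbb C\times\{\re\e>0\}$. Also, $|G|\le1$ when $\re x\le0\le\re\e$.

The first lemma collects the known facts that we need.

\begin{lemma}\label{lem:aux}
\begin{description}
\item{(i)} $Z_n(0)\sim(4\pi a)^{-1/2}n^{-3/2}$, and $\Pr(\hgt(T)>j)\sim1/(aj)$.
\item{(ii)} Given $n_T=n$, the mean height is $O(\sqrt n)$, and $p_T\sqrt{a/2}/n^{3/2}$ converges in law to the density $f$.
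\item{(iii)} The density $f$ is continuous, and positive on $(0,\infty)$. Moreover,
\[
f(x)\sim\tfrac8{81}\omega^{9/2}x^{-5}e^{-2\omega^3/(27x^2)}\quad(x\to0),\qquad
f(x)\sim72\sqrt{6/\pi}\,x^2e^{-6x^2}\quad(x\to\infty).
\]
\item{(iv)} The first limit in~(\ref{eq:Psi}) is locally uniform in $\mathbb C$, and $\Psi(\zeta+1)=\phi(\Psi(\zeta))$.
\item{(v)} Let $\|x\|$ be the distance from $x$ to $2\pi i\mathbb Z$, and let $\mu(x)=\min(1,\|x\|)^{1/2}$. For small $\delta$, the function $y(x)=G(x,0)$ continues analytically to $\{\re x\le\delta\|x\|,\ \|x\|>0\}$. There,
\[
y=1-\sqrt{-x/a}+O(x)\ \text{ near }0,\qquad |y'|\le C/\mu,\qquad |e^x\phi'(y)|\le1-c\mu .
\]
If $\re x\le0$, then also $|t-1+y|\le t-c\mu$.
\end{description}
\end{lemma}
\begin{proof}
Item (i) consists of Stirling's formula and Kolmogorov's estimate. For (ii), see~\cite{FO82,Aldous}. For the continuity and the tails in (iii), see~\cite{Janson,JL}. Positivity follows from the tails, because the law is log-concave: it is a limit of linear images of a Gaussian measure conditioned on convex sets.

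In the coordinate $v=-1/(a(y-1))$, the map $\phi$ becomes $v\mapsto v+1+\gamma/v+O(v^{-2})$. Its repelling Fatou coordinate is $v-\gamma\log(-v)+o(1)$, and the inverse of this coordinate extends to an entire function~\cite{Shi}. This is (iv).

Near $0$, item (v) follows from the square-root singularity of $y=e^x\phi(y)$~\cite[Sec.~VI.7]{FS}. At the other points with $\re x\le0$ and $\|x\|>0$, we have $|y|\le1$ and $y\ne1$, so $|t-1+y|<t$. The implicit function theorem and compactness give the rest.
\end{proof}

The next lemma turns the limit law into exponential decay.

\begin{lemma}\label{lem:decay}
If $0\le\re\e\le1$ and $|\operatorname{Im}\e|\le\pi$, then
$|Z_n(-\e)|\le C(|\e|+n^{-3/2})e^{-cn|\e|^{2/3}}$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Assume $\e\ne0$. There is an integer $m\asymp|\e|^{-2/3}$ such that $|Z_j(-\e)|\le(1-c_0)Z_j(0)$ for $m\le j\le2m$, with $c_0>0$ independent of $\e$. For small $\e$ this follows from Lemma~\ref{lem:aux}(ii), since the limit law has a density. For the other $\e$, take $m=3$ and use the fact that the path lengths $\binom j2$ and $\binom j2-1$ both occur.

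Define $W(z)=\sum_{j\ge1}w_jz^j$ recursively. Let $w_j=[z^j]z\phi(W)$, except that for $m\le j\le2m$ we take the minimum of this number and $(1-c_0)Z_j(0)$. By induction, $|Z_j(-\e)|\le w_j\le Z_j(0)$. Hence $W(1)\le1-c_1m^{-1/2}$. Also $W=z\phi(W)-D(z)$, where $D$ is a polynomial of degree at most $2m$ with nonnegative coefficients.

Put $y_1=1-\frac12c_1m^{-1/2}$ and $z=e^{c_2/m}$, with $c_2$ small. We claim that every partial sum $W_N(z)$ is at most $y_1$. For $N\le2m$, Lemma~\ref{lem:aux}(i) gives $W_N(z)\le W(1)+Cc_2m^{-1/2}\le y_1$. For $N>2m$, induction gives
\[
W_N(z)\le z\phi(y_1)-D(1)=z\phi(y_1)-\phi(W(1))+W(1)\le y_1 .
\]
The last inequality holds because $\phi(y)-y$ decreases by at least $c/m$ between $W(1)$ and $y_1$. This proves the claim, and so $z\phi'(W(z))\le1$ if $c_2$ is small.

In a tree with $n$ nodes, some subtree of the root has at least $(n-1)/t$ nodes. Therefore
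\[
w_nz^n\le z\phi'(W(z))\max_{(n-1)/t\le j<n}w_jz^j\qquad(n\ge2).
\]
By induction, $w_nz^n\le Cm^{-3/2}$ for $n\ge m/t$. For smaller $n$, use $|Z_n(-\e)|\le Z_n(0)$.
\end{proof}

For $\e<0$ the series $G$ diverges, so we sort the trees by height. Put
\[
Q_j=jn_T-p_T,\qquad \Delta_j(\xi,\beta)=\E\big[e^{\xi n_T-\beta Q_j};\ \hgt(T)=j\big],\qquad I(u)=\int_0^uvX'(v)\,dv .
\]
With $m=e^{-u}$, we have $X'(u)=t(1-m)/(t-m)$ and $X''(u)=t(t-1)m/(t-m)^2$. Thus $X'$ is concave, increases from $0$ to $1$, and satisfies $X'(u)\asymp\min(1,u)$.

\begin{lemma}\label{lem:height}
Let $\beta\downarrow0$, $h=(a\beta)^{1/3}$ and $Hh\to\infty$. Define $u_H$ by $X(u_H)=H\beta$. Then, locally uniformly for $0<\re s<2$,
\[
\Delta_H\Big({-\frac{h^2s}a},\beta\Big)\sim\frac{hX'(u_H)}{\pi\Ai(s)^2}\exp\Big(-\frac{I(u_H)}\beta-\frac{u_H}2-\frac{su_H}h\Big).
\]
\end{lemma}
\begin{proof}
Since $|\Delta_H(\xi,\beta)|\le\Delta_H(\re\xi,\beta)$, Vitali's theorem reduces the claim to real $s\in[0,2]$. Put $\xi=-h^2s/a$ and $x_j=\xi-j\beta$. Let $g_j$ and $g_j^-$ be defined like $\Delta_j$, with the events $\hgt(T)\le j$ and $\hgt(T)<j$, respectively. Both sequences lie in $[0,1]$ and satisfy $g_j=e^{x_j}\phi(g_{j-1})$. Hence
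\begin{equation}\label{eq:prod}
\Delta_j=\Delta_{j-1}\,e^{x_j}\phi[g_{j-1},g_{j-1}^-].
\end{equation}

\emph{Bounded $\tau=jh$.} Since $\E[n_T;\hgt(T)\le j]\le j+1$, the numbers $g_j$ and $g_j^-$ differ by at most $|x_j|(j+1)$ from their values at $\xi=\beta=0$. Put $r_j=a(g_j-1)/h$. By Lemma~\ref{lem:aux}(i) and~(\ref{eq:prod}), for each fixed $\tau\in(0,1]$,
\[
r_j=-1/\tau+O(\tau)+o(1),\qquad a\Delta_j/h^2=\tau^{-2}\big(1+O(\tau^2)+o(1)\big).
\]
When $\tau$ ranges over a compact subset of $(0,\infty)$, the same comparison shows that $r_j$ is bounded, and $\Delta_j=O(h^2)$. There,
\[
r_{j+1}=r_j+h(r_j^2-s-\tau)+O(h^2),\qquad \Delta_{j+1}/\Delta_j=1+2hr_j+O(h^2).
\]
Every subsequential limit solves the corresponding differential equations, and the behavior at $\tau=0$ identifies it. We obtain $r_j\to-\psi'/\psi$ and $a\Delta_j/h^2\to\psi^{-2}$, where $\psi''=(s+\tau)\psi$, $\psi(0)=0$ and $\psi'(0)=1$. That is,
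\[
\psi(\tau)=\pi\big(\Ai(s)\Bi(s+\tau)-\Bi(s)\Ai(s+\tau)\big).
\]
Define $v_j$ by $X(v_j)=-x_j$, and let $\Theta(v)=\log X'(v)-v/2-I(v)/\beta$. We have $X(v)\sim v^2/(4a)$ at $0$, and $\Bi(z)\sim\pi^{-1/2}z^{-1/4}\exp(\frac23z^{3/2})$ at infinity. So, at $j=j_0=\lceil K/h\rceil$,
\begin{equation}\label{eq:match}
\Delta_j=\frac{h\,e^{\Theta(v_j)}}{\pi\Ai(s)^2}\,(1+o_K(1)),\qquad r_j=-\sqrt{s+K}+o_K(1).
\end{equation}
Here $o_K(1)$ tends to $0$ when first $\beta\to0$ and then $K\to\infty$.

\emph{The range $j\ge j_0$.} Put $m_j=e^{-v_j}$, $\mu_j=1-m_j$ and $y_j=(t-1)m_j/(t-m_j)$. Then $y_j=y(x_j)$, $e^{x_j}\phi'(y_j)=m_j$ and $y'(x_j)=y_j/\mu_j$. The numbers $\mu_j$ increase, and $\mu_{j_0}\asymp h\sqrt K$. Set $\tilde g_{j-1}=y_j(1+\beta/\mu_j^2)$. Taylor's formula gives
\[
\tilde g_j-e^{x_j}\phi(\tilde g_{j-1})=O(\beta^2m_j\mu_j^{-4}).
\]
For large $K$ we have $\tilde g_{j-1}\le1-c\mu_j$. Hence $E_j=|g_j-\tilde g_j|$ satisfies $E_j\le(1-c\mu_j)E_{j-1}+C\beta^2m_j\mu_j^{-4}$. Summing, and using~(\ref{eq:match}),
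\[
\sum_{j\ge j_0}E_j\le\frac{CE_{j_0}}{\mu_{j_0}}+C\beta^2\sum_{j>j_0}m_j\mu_j^{-5}
\le\frac{CE_{j_0}}{\mu_{j_0}}+\frac{C\beta}{\mu_{j_0}^3}=o_K(1).
\]
The same holds for $g_j^-$. Thus, up to errors whose sum over $j>j_0$ is $o_K(1)$, equation~(\ref{eq:prod}) reads
\[
\log\frac{\Delta_j}{\Delta_{j-1}}=-v_j+\beta\,\frac{(t-1)m_j}{t\mu_j^2}.
\]
Regarded as functions of $X$, the terms of $\Theta$ satisfy $dI/dX=v$ and $d\log X'/dX=(t-1)m/(t\mu^2)$. By the trapezoidal rule, the right side above is therefore $\Theta(v_j)-\Theta(v_{j-1})+O(\beta^2m_j\mu_j^{-4})$. So the first relation in~(\ref{eq:match}) persists up to $j=H$. Finally, $X(v_H)=X(u_H)+h^2s/a$ and $h=o(X'(u_H))$. This gives $\Theta(v_H)=\Theta(u_H)-su_H/h+o(1)$.
\end{proof}

We turn to $\re\e>0$. The function $G(\cdot,\e)$ is then entire, but it behaves as if it had a singularity at
\[
x_0(\e)=\omega a^{-1/3}\e^{2/3}-\tfrac\gamma3\e\log\e-\gamma_0\e .
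\]

\begin{lemma}\label{lem:pole}
Fix $\kappa\in(0,1)$, and let $\e\to0$ in the sector $|\arg\e|\le\pi/2-\kappa$.
\begin{description}
\item{(i)} $G(x_0+\e\zeta,\e)\to\Psi(\zeta)$, locally uniformly in $\zeta\in\mathbb C$.
\item{(ii)} If $n|\e|^{2/3}\to\infty$ and $n\e=O(1)$, then $Z_n(-\e)=\e e^{-nx_0}(\Xi(n\e)+o(1))$. The function $\Xi$ is analytic for $\re\lambda>0$, is positive for $\lambda>0$, and tends to $1/a$ as $\lambda\to0$ in the sector.
\item{(iii)} Fix $b,\delta>0$. If $n|\e|\ge\delta$, then $|Z_n(-\e)|\le C\big|\e\,e^{-n(x_0+b\e)}\big|$.
\end{description}
\end{lemma}
\begin{proof}
Write $G(x)$ for $G(x,\e)$, and put $h=(a\e)^{1/3}$ and $\ell=\log(1/|h|)$. Thus $|\arg h|<\pi/6$.

\emph{Step 1: large $x$.} Let $\delta_0\le\frac14\sin\kappa$ be small. We claim that, for a large constant $K_0$,
\begin{equation}\label{eq:far}
|G(x)-y(x)|\le C|\e|/\mu(x)^2\qquad\text{if }\re x\le\delta_0\|x\|\text{ and }\|x\|\ge K_0|h|^2 .
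\end{equation}
The points $x_j=x-j\e$ remain in the region $\re x\le\delta_0\|x\|$, and $\mu(x_j)\ge c\mu$, where $\mu=\mu(x)$. By~(\ref{eq:G}), the difference $E=G-y$ satisfies
\[
E(x_j)=e^{x_j}\phi[G(x_{j+1}),y(x_j)]\,\big(E(x_{j+1})+O(|\e|/\mu)\big).
\]
If $\re x_j\le0$, the multiplier has modulus at most $1-c\mu$, by $|G|\le1$ and Lemma~\ref{lem:aux}(v). This gives $|E(x_j)|\le C|\e|/\mu^2$ for all such $j$. For the remaining $j$ we use downward induction. As $|\e|/\mu^2\le CK_0^{-3/2}\mu$, the multiplier differs from $e^{x_j}\phi'(y(x_j))$ by a small multiple of $\mu$, so it is again at most $1-c\mu$ in modulus. This proves~(\ref{eq:far}). By Cauchy's estimate, $|G''(x)|\le C\|x\|^{-3/2}$ when $\re x\le\frac12\delta_0\|x\|$ and $2K_0|h|^2\le\|x\|\le4$.

\emph{Step 2: the Airy scale.} Put $r(s)=(a/h)(G(h^2s/a)-1)$. As long as $hr$ and $h^2s$ are bounded,~(\ref{eq:G}) reads
\begin{equation}\label{eq:r}
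r(s+h)=r+h(s+r^2)+h^2\big(1+sr/a+(1-\gamma)r^3\big)+O\big(|h|^3(1+|s|^2+|r|^4)\big),
\end{equation}
where $r=r(s)$. The exact right side has derivative $1+2hr+O(|h|^2(1+|s|+|r|^2))$ in $r$. Let $\psi(s)=\Ai(-s)$ and $R=-\psi'/\psi$, so that $R'=s+R^2$. Define
\[
R_1(s)=\psi(s)^{-2}\int_{-\infty}^s\psi(z)^2\big(\tfrac12+3\gamma zR(z)-\gamma R(z)^3\big)\,dz,
\]
integrating along the ray $s-h\mathbb R_+$. Then $\tilde r=R+hR_1$ satisfies~(\ref{eq:r}) through order $h^2$. We work in
\[
\Omega=\big\{s:\ \re(h^2(s-\omega))\le|h|^2/2,\ \ |\arg((\omega-s)/h)|\le\pi-\kappa/4\big\}.
\]
This set is stable under $s\mapsto s-h$, and stays away from the zeros of $\psi$ other than $\omega$. Put $\nu=|s-\omega|$. For $s\in\Omega$ we have $|s-jh-\omega|\ge c(\nu+j|h|)$. We claim that
\begin{equation}\label{eq:airy}
r(s)=\tilde r(s)+O(|h|^2\ell^2\nu^{-3})\qquad\text{for bounded }s\in\Omega\text{ with }\nu\ge c|h|^{1/2}.
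\end{equation}

Follow the difference $E=r-\tilde r$ along the points $s-jh$, starting where the modulus is about $\ell$. By~(\ref{eq:far}), $E=O(1)$ there. While the modulus exceeds a large constant, both $r$ and $\tilde r$ have ratio close to $1$ with $-\sqrt{-s}$, and $|\arg(h\sqrt{-s})|\le\pi/3$. Each step then multiplies $|E|$ by at most $1-c|h||s|^{1/2}$, and adds $O(|h|^3|s|^C)$. Since $e^{-c\ell^{3/2}}=O(|h|^2)$, we enter the bounded region with $E=O(|h|^2)$.

In that region $|\psi|\asymp\nu$, $R=O(\nu^{-1})$ and $R_1=O(\ell\nu^{-2})$, and each derivative costs a factor $\nu^{-1}$. So $\tilde r$ fails~(\ref{eq:r}) by $O(|h|^3\ell^2\nu^{-4})$. Also $\psi(s+h)^2/\psi(s)^2=1-2hR+O(|h|^2\nu^{-2})$. Therefore
\[
(\psi^2E)(s+h)=(\psi^2E)(s)\big(1+O(|h|^2\ell\nu^{-2}+|hE|)\big)+O(|h|^3\ell^2\nu^{-2}).
\]
The sum of $\nu^{-2}$ over the preceding points is $O(1/(|h|\nu))$. Induction now gives~(\ref{eq:airy}), the accumulated multiplier being $1+o(1)$.

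\emph{Step 3: the Fatou scale.} We have $\int_{-\infty}^\omega\psi^2=\psi'(\omega)^2$ and $\int_{-\infty}^\omega z\psi^2R=\frac12\psi'(\omega)^2$. With the definition of $\gamma_1$, these give, near $\omega$,
\[
R_1/R^2=\gamma\log(\omega-s)+\gamma\gamma_1+1/(2a)+O(\nu\ell),\qquad -1/R=s-\omega+O(\nu^3).
\]
Write $x=h^2s/a=x_0+\e\zeta$, so that $\zeta=(s-\omega)/h+\gamma\log h+\gamma\gamma_1+1/(2a)$. Put $v=-1/(a(G(x)-1))=-1/(hr)$ and $V=v-\gamma\log(-v)$. When $\nu\asymp|h|^{1/2}$, equation~(\ref{eq:airy}) gives $V=\zeta+O(|h|^{1/2}\ell^2)$. Closer to $\omega$, one step of~(\ref{eq:G}) changes $V$ by $1+O(|v|^{-2}+|h|^2|v|^2)$. Summing these steps,
\begin{equation}\label{eq:fatou}
V=\zeta+O\big(|\zeta|^{-1}+|h|^{1/2}\ell^2\big)\qquad\text{for }C\le|\zeta|\le|h|^{-1/2},\ \ |\arg(-\zeta)|\le\pi-\kappa/3 .
\end{equation}
Apply this at $\zeta-j$ and perform $j$ steps of~(\ref{eq:G}). Letting $\e\to0$ and then $j\to\infty$, we obtain (i) from Lemma~\ref{lem:aux}(iv).

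Consider now the wedge $|\arg(-\zeta)|\le\pi-\kappa/3$, with $s\in\Omega$ bounded. By (i),~(\ref{eq:airy}) and~(\ref{eq:fatou}), we have $|G-1|\le C/(1+|\zeta|)$ there. Moreover, $a\zeta(G-1)\to-1$ when $1\ll|\zeta|\ll1/|h|$. The same bound and limit hold for $\Psi$ as $\zeta\to\infty$ in the wedge.

\emph{Step 4: inversion.} We have $Z_n(-\e)=\frac1{2\pi i}\int(G(x)-1)e^{-nx}dx$ over one period. Take the line $\re x=\re x_0+|h|^2/(4a)$, and replace its central segment by the two rays $\zeta\in b+e^{\pm i\kappa/2}\mathbb R_+$. Here $b$ is real and $|b|=o(1/|h|)$.

On the rest of the line, integrate by parts twice. By Steps 1 and 2 and Cauchy's estimate, $\int|G''|=O(|h|^{-1})$ there. At the endpoints, $G-1=O(|h|)$ and $G'=O(|h|^{-1})$. For $n|h|^2\ge1$, this part therefore contributes $O(|\e e^{-nx_0}|\,e^{-n|h|^2/(4a)})$.

The rays contribute $\e e^{-nx_0}\frac1{2\pi i}\int(G-1)e^{-\lambda\zeta}d\zeta$, where $\lambda=n\e$. Along them, $\re(\lambda\zeta)$ grows at rate at least $c|\lambda|$. A fixed $b$ gives (iii). If $\lambda$ has a nonzero limit, then $b=0$ and dominated convergence give the formula in (ii). If $\lambda\to0$, take $b=-1/|\lambda|$ and rescale. The integral then tends to the corresponding integral of $-1/(a\zeta)$, which is $1/a$. The same argument gives $\Xi(\lambda)\to1/a$.

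Finally, for real $\e$ the formula in (ii) shows that $\Xi\ge0$. Keeping only the roots with exactly two children, we get $\Xi(\lambda)\ge ce^{-\lambda}\int_0^\lambda\Xi(v)\Xi(\lambda-v)\,dv$. Since $\Xi>0$ near $0$, it is positive on $(0,\infty)$.
\end{proof}

The last lemma passes from $Z_n$ to individual coefficients.

\begin{lemma}\label{lem:local}
Let $\e\downarrow0$, $d=\frac23\omega(a\e)^{-1/3}$ and $\sigma^2=nd/(3\e)$.
\begin{description}
\item{(i)} If $n\e^{2/3}\to\infty$ and $n\e=O(1)$, then, uniformly in $p$,
\[
P(n,p)e^{nx_0-\e p}=\frac{\e\,\Xi(n\e)}{\sqrt{2\pi}\,\sigma}\Big(e^{-(p-nd)^2/(2\sigma^2)}+o(1)\Big).
\]
\item{(ii)} Fix $b,\delta>0$. If $n\e\ge\delta$, then $P(n,p)e^{n(x_0+b\e)-\e p}\le C\e^{13/6}$ for all $p$.
\end{description}
\end{lemma}
\begin{proof}
Put $\e'=\e(1+i\tau)$ and $\Lambda=nd\e\asymp n\e^{2/3}$. Then
\[
P(n,p)e^{-\e p}=\frac\e{2\pi}\int_{|\tau|\le\pi/\e}Z_n(-\e')e^{i\e\tau p}\,d\tau .
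\]
We have $n(x_0+b\e)\le2\Lambda$. By Lemma~\ref{lem:decay}, if the constant $K$ is large, the range $|\tau|\ge K$ contributes $O(\e^2e^{-3\Lambda})$. This is negligible in both parts. For $|\tau|\le K$, Lemma~\ref{lem:pole} applies, and
\[
n\big(x_0(\e')-x_0(\e)\big)=\tfrac32\Lambda\big((1+i\tau)^{2/3}-1\big)+O(n\e|\tau\log\e|).
\]
The error term has real part $O(n\e\tau^2)$, so the whole expression has real part at least $c\Lambda\tau^2$. Part (ii) follows from Lemma~\ref{lem:pole}(iii), since $\Lambda^{-1/2}\le C\e^{1/6}$. In part (i) we have $n\e|\log\e|=o(\sqrt\Lambda)$. For $\tau=O(\Lambda^{-1/2})$, the expression is then $i\Lambda\tau+\Lambda\tau^2/6+o(1)$. Lemma~\ref{lem:pole}(ii) and dominated convergence finish the proof.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th:main}.}

\medskip\noindent\textbf{(a) Tall trees.}
From $\Phi^{(i)}(u)=\int_0^1v^iX^{(i)}(uv)\,dv$ we get
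\[
\Phi'\asymp\min(1,u),\qquad 0<\tfrac12-\Phi'=O(u^{-2}),\qquad \Phi''\asymp(1+u)^{-3},\qquad \Phi'''=O((1+u)^{-4}).
\]
So $u$ is well defined. Put $\beta=u/n$, $h=(a\beta)^{1/3}$ and $\sigma^2=n^3\Phi''(u)\asymp\min(n,1/\beta)^3$. The hypotheses give $\beta\to0$ and $\beta n^{3/2}\to\infty$. Hence $\sigma\beta\to\infty$ and $h=o(X'(u))$.

Let $H_1=\lceil p/(2n)\rceil\asymp n\min(1,u)$, and note that $H_1h\to\infty$. Every tree counted by $P(n,p)$ has height at least $H_1$. Let $Z^*$ be the part of $Z_n$ that comes from such heights. With $\xi_0=-h^2/a$,
\begin{equation}\label{eq:sumH}
Z^*(\beta+i\theta)=\sum_{H\ge H_1}\frac{e^{(\beta+i\theta)Hn}}{2\pi}\int_{-\pi}^{\pi}\Delta_H(\xi_0+i\alpha,\beta+i\theta)\,e^{-n(\xi_0+i\alpha)}\,d\alpha .
\end{equation}

We first bound $\chi_H=\Delta_H(\xi_0+i\alpha,\beta+i\theta)/\Delta_H(\xi_0,\beta)$ for $|\alpha|,|\theta|\le\pi$. If $|\hat g|\le g\le1$, then $|t-1+\hat g|\le(t-1+g)e^{-c(g-\re\hat g)}$. Applying this to each factor of~(\ref{eq:prod}) gives $|\chi_H|\le\exp(-c\sum_{j<H}d_j)$, where
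\[
d_j=\E\big[e^{\xi_0n_T-\beta Q_j}\big(1-\cos(\alpha n_T-\theta Q_j)\big);\ \hgt(T)<j\big].
\]
Suppose $1/h\le J\le1/\beta$ and $J\le j\le2J$. Let $k\le\max(1,c_0/(J\beta))$, with $c_0$ small. By Lemma~\ref{lem:aux}(i),(ii), the trees with $k$ nodes and height less than $J$ have probability at least $ck^{-3/2}$. On them, the exponential factor in $d_j$ is at least $c$. We use two such windows of indices $j$, which are disjoint and lie below $H_1$.

First take $J=\lfloor\min(H_1/3,1/\beta)\rfloor$. Then $\sigma^2\asymp(J/\beta)^{3/2}$ and $\sigma\le CJ^3$. For a fixed tree, the phases form an arithmetic progression in $j$, with step $-\theta k$. If $|\theta|k\le\pi$, their contribution is at least $cJ\min(1,J|\theta|k)^2$. Sum over $k\le\max(1,c_0/(J\max(\beta,|\theta|)))$. The sum of the $d_j$ over the window is at least
\[
c\sigma^2\theta^2\ \text{ if }|\theta|\le\beta,\qquad c(J^3|\theta|)^{1/2}\ \text{ if }\beta\le|\theta|\le1/J,\qquad cJ\ \text{ if }|\theta|\ge1/J .
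\]
In every case it is at least $c|\sigma\theta|^{1/3}-C$.

Next take $J=\lceil1/h\rceil$, and suppose $|\alpha|\ge h^2+4J|\theta|$. As $0\le Q_j\le2Jk$, the phase has modulus between $|\alpha|k/2$ and $3|\alpha|k/2$. Summing over $k\le\max(1,c/|\alpha|)$, we find that the $d_j$ in this window add up to at least $c|\alpha/h^2|^{1/2}$. Since $J/h^2\le C\sigma$, the two windows give
\begin{equation}\label{eq:chi}
|\chi_H(\alpha,0)|\le Ce^{-c|\alpha/h^2|^{1/2}},\qquad
\int_{-\pi}^\pi|\chi_H(\alpha,\theta)|\,d\alpha\le Ch^2e^{-c|\sigma\theta|^{1/3}} .
\end{equation}

Now we evaluate~(\ref{eq:sumH}) at $\theta=0$. Put $w=(u_H-u)\sqrt{X'(u)/\beta}$, so that $|u_H-u|=o(h)|w|$. The exponent supplied by Lemma~\ref{lem:height} is
\[
\beta Hn-\frac{I(u_H)}\beta=n\Phi(u)-\frac1\beta\int_u^{u_H}(v-u)X'(v)\,dv .
\]
By the concavity of $X'$, the subtracted term is at least $cw^2$. For bounded $w$ it is $w^2/2+o(1)$. Also,
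\[
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{ds}{\Ai(s)^2}=1,
\]
because the antiderivative $\pi\Bi/\Ai$ tends to $\pm i\pi$ at the two ends. By Lemma~\ref{lem:height} and~(\ref{eq:chi}), for bounded $w$ the $H$th term of~(\ref{eq:sumH}) is asymptotic to
\[
\frac\beta\pi X'(u)\,e^{n\Phi(u)-u/2}\,e^{-w^2/2}.
\]
For all $H\ge H_1$, the same expression bounds that term if $e^{-w^2/2}$ is replaced by $Ce^{-cw^2}$.

For bounded $w$, consecutive values of $w$ are spaced by $(1+o(1))\sqrt{\beta/X'(u)}$, which tends to $0$. In general, a unit interval at $w$ contains $O((1+|w|)\sqrt{X'(u)/\beta})$ values. Since $H_1\beta\le\frac12X(u)+\beta$, we have $u_{H_1}\le(1-c)u$, so the first value of $w$ tends to $-\infty$. Summing over $H$, we obtain
\begin{equation}\label{eq:Zstar}
Z^*(\beta)\sim\sqrt{2\beta/\pi}\;X'(u)^{3/2}\,e^{n\Phi(u)-u/2},\qquad
|Z^*(\beta+i\theta)|\le CZ^*(\beta)\,e^{-c|\sigma\theta|^{1/3}} .
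\end{equation}

The first formula also holds at $\beta+z/\sigma$ for fixed real $z$, with the same $H_1$. The exponent $n\Phi(n\beta)-n\beta/2$ has first derivative $p$, second derivative $\sigma^2$, and third derivative $o(\sigma^3)$. Therefore
\[
e^{-zp/\sigma}Z^*(\beta+z/\sigma)/Z^*(\beta)\to e^{z^2/2}.
\]
So, under the probability law with weights proportional to the terms of $Z^*(\beta)$, the variable $(p_T-p)/\sigma$ is asymptotically standard normal. The second formula in~(\ref{eq:Zstar}) justifies Fourier inversion by dominated convergence. It yields $P(n,p)\sim Z^*(\beta)e^{-\beta p}/(\sqrt{2\pi}\sigma)$, which is the claim.

\medskip\noindent\textbf{(b) Typical trees.}
By Lemma~\ref{lem:decay}, $|Z_n(i\tau n^{-3/2})|/Z_n(0)\le C(1+|\tau|)e^{-c|\tau|^{2/3}}$ for $|\tau|\le\pi n^{3/2}$. The claim follows from Lemma~\ref{lem:aux}(i),(ii) by Fourier inversion and dominated convergence.

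\medskip\noindent\textbf{(c) Short trees.}
The given $\e$ satisfies $nd=p$. Also $\lambda=O(1)$ and $n\e^{2/3}\to\infty$. Apply Lemma~\ref{lem:local}(i), with $\sigma^2=p/(3\e)$ and $nx_0=\frac32\e p-\frac\gamma3\lambda\log\e-\gamma_0\lambda$.

\medskip\noindent\textbf{(d) Very short trees.}

\emph{Step 1: the minimum.} On $\mathbb R\times[0,\infty)$, the function $F$ is lower semicontinuous, and strictly convex where it is finite. Keeping one term of $G$ gives $F\ge n\log\rho+\e\eta n$. Terms with $n\pm1$ nodes show that $F\to\infty$ as $|x|\to\infty$ with $\e$ bounded. So $F$ has a unique minimum $(x,\e)$.

Take $\e_1=\frac{8\omega^3}{27a}(n/p)^3$, which tends to $0$. Evaluating $F$ at $(x_0(\e_1),\e_1)$ by Lemma~\ref{lem:pole}(i), we get
\begin{equation}\label{eq:minF}
\min F\le-cn^3/p^2,\qquad\text{where } n^3/p^2\gg n^{1/3}.
\end{equation}
On the line $\e=0$ we have $F\ge\log Z_n(0)\ge-C\log n$. Hence $0<\e\le C$, and the gradient of $F$ vanishes at the minimum. Passing to a subsequence, we may assume that either $\e\to0$ or $\e\asymp1$.

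Fix a constant $\Gamma\ge4t$ such that $|\phi(g)|\ge e|g|$ whenever $|g|\ge\Gamma/2$. Define $x_*>0$ by $G(x_*,\e)=\Gamma$. If $\e\to0$, then $x_*=x_0+O(\e)$ by Lemma~\ref{lem:pole}(i). Put $k=\lfloor(x-x_*)/\e\rfloor$ and $M=t^k$.

We claim that $k\to\infty$. If $k$ were bounded above, convexity and Lemma~\ref{lem:pole}(i) would give $n=\partial_x\log G\le C/\e$. Then $x\le C\e^{2/3}\le Cn^{-2/3}$. Since $G\ge\phi(0)e^x$, it would follow that $F\ge-Cn^{1/3}$, contrary to~(\ref{eq:minF}).

\emph{Step 2: the subtrees at depth $k$.} Let $d$ be as in Lemma~\ref{lem:local}. For $z=(z_1,z_2)$, put $\theta=\e^{7/6}z_2$ and $\alpha=\e z_1+(k+d)\theta$, and define
\[
x_j(z)=x+i\alpha-j(\e+i\theta),\qquad G_j(z)=G(x_j(z),\e+i\theta).
\]
Then $G_j=e^{x_j}\phi(G_{j+1})$ and $\Gamma\le G_k(0)\le C$. Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
P(n,p)e^{xn-\e p}=\frac{\e^{13/6}}{4\pi^2}\iint G_0(z)\,e^{-in\alpha+ip\theta}\,dz_1\,dz_2 ,
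\end{equation}
with the integral over the rectangle $|z_1|\le\pi/\e$, $|z_2|\le\pi\e^{-7/6}$. In $G_k(z)$, the pair $(j,q)$ has weight $P(j,q)e^{x_k(0)j-\e q}$ and phase $\e z_1j-\e^{7/6}z_2(q-dj)$. We need two properties:
\begin{gather}
G_k(z)\text{ is analytic and uniformly bounded for complex }|z|\le c,\label{eq:P1}\\
|G_k(z)|\le\big(1-c\min(1,|z|^2)\big)G_k(0)\quad\text{on the rectangle}.\label{eq:P2}
\end{gather}
If $\e\asymp1$, both follow by compactness, since the pairs $(1,0),(2,1),(3,2),(3,3)$ have weight at least $c$.

Let $\e\to0$. Then $x_0(\e+i\theta)=x_0(\e)+id\theta+O(\e)$ for bounded $z$, so~(\ref{eq:P1}) follows from Lemma~\ref{lem:pole}(i). By Lemma~\ref{lem:local}(i), every pair in the box $1\le j\e\le2$, $|q-dj|\le\e^{-7/6}$ has weight at least $c\e^{13/6}$. So the box has total weight at least $c$, and $G_k(0)-|G_k(z)|$ is at least $c$ times the average over the box of $1-\cos(\text{phase}-\arg G_k(z))$. Averaging over $q$ bounds this below by $c\min(1,z_2^2)$. If $|z_2|$ is small compared with $\min(1,|z_1|)$, we discard the second part of the phase, which has modulus at most $|z_2|$. Averaging over $j$ then gives $c\min(1,z_1^2)$. This proves~(\ref{eq:P2}).

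\emph{Step 3: the neighborhood of $z=0$.} Iterating the recursion gives $G_0(z)=\mathcal P_z(G_k(z))$ for a polynomial $\mathcal P_z$ of degree $M$. For real $z$, its coefficients are dominated by the nonnegative coefficients of $\mathcal P=\mathcal P_0$.

Let $g\ge\Gamma/2$, and let $g=g_k,g_{k-1},\ldots,g_0=\mathcal P(g)$ be the successive images of $g$. They grow at least geometrically, so
\[
\frac{g\mathcal P'(g)}{\mathcal P(g)}=\prod_{j=1}^k\frac{tg_j}{t-1+g_j}\ge cM .
\]
With~(\ref{eq:P2}), this gives, on the rectangle,
\begin{equation}\label{eq:amp}
|G_0(z)|\le G_0(0)\exp\big(-cM\min(1,|z|^2)\big).
\end{equation}

For complex $z$ in a small fixed ball, we have $\re x_j\ge-1$ and $|x_j|\le C(k-j+1)$ for $0\le j\le k$. By~(\ref{eq:P1}), $|G_k|\ge\Gamma/2$ there, and hence $|G_j|\ge\Gamma/2$ for all these $j$. Therefore
\[
\log G_0=M\log G_k+\sum_{j=0}^{k-1}t^j(x_j-t\log t)+\sum_{j=1}^kt^j\log\Big(1+\frac{t-1}{G_j}\Big)
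\]
is analytic and $O(M)$ on the ball. Its derivatives of each fixed order are $O(M)$ on a smaller ball. By~(\ref{eq:amp}), its Hessian at $0$ is negative definite, with eigenvalues of order $M$. The linear term cancels in~(\ref{eq:cauchy}), since $\nabla F=0$. By Laplace's method, a small fixed disc around $0$ contributes
\begin{equation}\label{eq:main}
(1+o(1))\,\frac{G_0(0)}{2\pi\sqrt{\det F''}}\asymp\frac{\e^{13/6}G_0(0)}M .
\end{equation}
The bounds on the first derivatives give $n\e\le CM$ and $\e^{7/6}|p-(k+d)n|\le CM$. In the other direction, $n\ge cM\,\partial_x\log G_k\ge cM/\e$. Hence
\begin{equation}\label{eq:loc}
M\asymp n\e,\qquad p/n=k+d+O(\e^{-1/6}).
\end{equation}

\emph{Step 4: the rest of the rectangle.} If $\e\asymp1$, the rectangle has bounded area, and~(\ref{eq:amp}) suffices. Let $\e\to0$. By~(\ref{eq:loc}), we can fix $\delta\in(0,1)$ with $M(1+\delta/\e)<n$. Split $G_k=S+B$, where $S$ collects the trees with fewer than $\delta/\e$ nodes. The box of Step 2 shows that $S(0)\le(1-c)G_k(0)$. By Lemma~\ref{lem:local}(ii), each weight in $B$ is $O(\e^{13/6})$. Write
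\[
G_0=\mathcal P_z(S)+\mathcal P_z'(S)B+\mathcal R .
\]
For $0\le g\le(1-c)G_k(0)$, Step 3 shows that $\mathcal P(g)$, $\mathcal P'(g)$ and $\mathcal P''(g)$ are all $O(e^{-cM}G_0(0))$.

The first term counts only trees with fewer than $n$ nodes, so it contributes nothing to~(\ref{eq:cauchy}). The second contributes at most $C\e^{13/6}\mathcal P'(S(0))$, which is negligible compared with~(\ref{eq:main}). On the disc, $\mathcal R$ differs from $G_0$ by $O(e^{-cM}G_0(0))$, so its integral there is~(\ref{eq:main}).

Off the disc, the segment from $S$ to $G_k$ lies in $\{|g|\le(1-c)G_k(0)\}$. Taylor's formula then gives $|\mathcal R|\le Ce^{-cM}G_0(0)|B|^2$. By Parseval's identity, the mean of $|B|^2$ over the rectangle is the sum of the squared weights in $B$, which is $O(\e^{13/6})$. So this part is negligible as well, and the first formula in (d) follows.

Finally, by~(\ref{eq:loc}), $p/n-\log_tn=d+\log_t\e+O(\e^{-1/6})$. If the left side tends to infinity, then $\e\to0$ and the left side is asymptotic to $d$. In that case,
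\[
F=O(M)-nx_0+n\e(p/n-k)\sim-\tfrac12n\e d=-\frac{4\omega^3}{27a}\,\frac n{d^2}.
\]
Since $\log\det F''=O(\log n)$, the second formula follows.\qed

\bigskip\noindent\textbf{Proof of Corollary~\ref{cor}.}
By passing to subsequences, it suffices to treat three cases. For $p\asymp n^{3/2}$, use Theorem~\ref{th:main}(b).

If $p/n^{3/2}\to0$, then Theorem~\ref{th:main}(c) and Lemma~\ref{lem:aux}(iii) give $P/A\sim a\,\Xi(\lambda)e^{\gamma_0\lambda}\e^{\gamma\lambda/3}$. In the range considered, $\lambda\to0$, so this ratio is asymptotic to $\e^{\gamma\lambda/3}$. It tends to $1$ when $\lambda\log n\to0$. When $p\sim y\,n^{4/3}(\log n)^{1/3}$, we have $\lambda\log\e\to-8\omega^3/(27ay^3)$.

If $n^{3/2}\ll p=O(n^{5/3})$, put $q=(p+n/2)/n^2$. From $\Phi(u)=u^2/(12a)-\gamma u^3/(16a)+O(u^4)$ we get $u\sim6aq$ and
\[
\Phi(u)-u\Phi'(u)=-3aq^2-\tfrac{27}2\gamma a^2q^3+O(q^4).
\]
Theorem~\ref{th:main}(a) and Lemma~\ref{lem:aux}(iii) then give $P/A\sim\exp(-\frac{27}2\gamma a^2p^3/n^5)$.\qed

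\end{document}
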